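# Beyond Marchenko–Pastur: laws that carry free additive convolution to a new convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges proved that free multiplication by a Marchenko–Pastur law carries free additive convolution to rectangular free convolution. We ask which other laws ρ carry free additive convolution to a convolution of all probability measures on $[0,\infty)$. We construct an infinite-dimensional family of such laws. It contains the free multiplicative powers of order $s\le 1$ of the Marchenko–Pastur laws, and this range of $s$ is sharp. In general we give an explicit condition that is necessary for $\rho$ and sufficient for $\rho^{\boxtimes 1/2}$. The same condition solves the one-sided version of the problem completely.

## 1. Introduction

Let $\mathcal P$ be the set of probability laws on $[0,\infty)$ and $\mathcal P_c$ the subset of compactly supported laws. For $\nu\in\mathcal P$, let $\sqrt\nu$ be the symmetric law whose image under $t\mapsto t^2$ is $\nu$. For $\lambda\in[0,1]$, let $\mu_\lambda$ be the Marchenko–Pastur law with $S$-transform $1/(1+\lambda w)$. We write $\mathbb H$ for the open upper half-plane.

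### Known results

Extending a result of Debbah and Ryan, Benaych-Georges [BG2] proved that
$$\sqrt{\nu\boxtimes\mu_\lambda}\ \boxplus_\lambda\ \sqrt{\nu'\boxtimes\mu_\lambda}=\sqrt{(\nu\boxplus\nu')\boxtimes\mu_\lambda},\qquad \nu,\nu'\in\mathcal P,\tag{1}$$
where $\boxplus_\lambda$ is the rectangular free convolution of [BG1].

There is now a polynomial counterpart of $\boxplus_\lambda$ [GM, CJ], and its positivity for all real parameters greater than $-1$ is the subject of the recent preprint [R]. In the large-degree limit it leads back to the laws $\mu_\lambda$.

Integer powers of $\mu_1$ appear in place of $\mu_\lambda$ in two other settings. Arizmendi [A] constructed free convolution powers of $k$-symmetric laws, and convolutions of infinitely divisible ones. Bonnin [B] defined a tensorial convolution of moment sequences and observed that it does not always preserve positivity.

To my knowledge, the $\mu_\lambda$ are the only laws, up to dilation, for which (1) was known to hold with a convolution defined on all of $\mathcal P$.

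### The problem

Call $\rho\in\mathcal P_c$ a *kernel* if it has mean $1$. We look for an operation $\oplus_\rho$ on laws such that
$$(\nu\boxtimes\rho)\oplus_\rho(\nu'\boxtimes\rho)=(\nu\boxplus\nu')\boxtimes\rho .\tag{2}$$
There is only one natural candidate. Put
$$M_\nu(z)=\int\frac{tz}{1-tz}\,\nu(dt),\qquad S_\nu(w)=\frac{1+w}{w}M_\nu^{-1}(w),$$
and let $R_\nu$ be the compositional inverse of $wS_\nu(w)$. As usual, $R$ is additive under $\boxplus$ and $S$ is multiplicative under $\boxtimes$ [BV]. For a kernel $\rho$ set
$$Q=1/S_\rho,\qquad F(w)=wQ(w),\qquad T(w)=(1+w)Q(w).$$
Define $C_\nu=C^\rho_\nu$, as a germ on intervals $(-\varepsilon,0)$, by
$$M_\nu(z)=C_\nu\big(zT(M_\nu(z))\big).\tag{3}$$
Equivalently, $C_{\delta_0}=0$, and otherwise $C_\nu^{-1}(w)=wS_\nu(w)/S_\rho(w)$. Thus $C_\nu$ determines $\nu$, and
$$C^\rho_{\nu\boxtimes\rho}=R_\nu .\tag{4}$$

If some $\kappa\in\mathcal P$ satisfies $C_\kappa=C_\nu+C_{\nu'}$, we say that $\nu\oplus_\rho\nu'=\kappa$ *exists*. We call $\rho$

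* **admissible** if $\nu\oplus_\rho\nu'$ exists for all $\nu,\nu'\in\mathcal P_c$;
* **semi-admissible** if $\nu\oplus_\rho(\nu'\boxtimes\rho)$ exists for all $\nu,\nu'\in\mathcal P_c$.

For compactly supported laws, (3) expresses the moments of $\nu\oplus_\rho\nu'$ as polynomials in those of $\nu$ and $\nu'$. No other polynomial rule satisfies (2), because the first $n$ moments of the laws $\nu\boxtimes\rho$ fill a set with nonempty interior. For $\rho=\mu_\lambda$, the function $C_\nu$ is the rectangular $R$-transform of $\sqrt\nu$, and (2) is (1).

The difficulty is positivity. For $\mu_\lambda$ it comes from random matrices. Here it will be proved analytically.

### New results

For a finite positive measure $\sigma$ on $(0,1]$, of mass $\|\sigma\|$, let $\rho_\sigma$ be the kernel with
$$\frac1{S_{\rho_\sigma}(w)}=Q_\sigma(w):=\exp\int\log(1+\lambda w)\,\sigma(d\lambda).$$
Its existence is recalled in §2. We have $\rho_{\delta_\lambda}=\mu_\lambda$ and $\rho_{s\sigma}=\rho_\sigma^{\boxtimes s}$. Define
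$$\mathcal K=\big\{\rho_\sigma:\ \|\sigma\|\le1,\ \ \operatorname{Im}\,(wQ_\sigma(w))'\ge0\text{ on }\mathbb H\big\}.$$

**Theorem A.**

1. A kernel is semi-admissible if and only if it belongs to $\mathcal K$. In particular, every admissible kernel belongs to $\mathcal K$.
2. If $\rho\in\mathcal K$, then $\rho^{\boxtimes s}$ is admissible for all $0\le s\le\frac12$.
3. Some $\rho\in\mathcal K$ is not admissible, so $\frac12$ cannot be replaced by $1$.

Section 7 gives explicit families in $\mathcal K$ with arbitrarily many parameters.

**Theorem B.** Let $\sigma$ be singular with respect to Lebesgue measure. Then $\rho_\sigma$ is admissible if and only if $\rho_\sigma=\mu_\lambda^{\boxtimes s}$ with $\lambda,s\in[0,1]$. Moreover, the $\mu_\lambda$ are the only admissible kernels with rational $S$-transform.

For example, a product $\mu_{\lambda_1}^{\boxtimes s_1}\boxtimes\dots\boxtimes\mu_{\lambda_n}^{\boxtimes s_n}$ with distinct $\lambda_j\in(0,1]$ and $s_j>0$ is admissible exactly when $n=1$ and $s_1\le1$.

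**Theorem C.** Let $\rho$ be admissible.

1. $\oplus_\rho$ is a commutative, associative, weakly continuous operation on all of $\mathcal P$, and (2) holds for all $\nu,\nu'\in\mathcal P$. Different kernels give different operations.
2. There is a law $\gamma$ with $\rho\boxtimes\gamma=\mu_1$, and for all $\nu,\nu'\in\mathcal P$,
$$\sqrt{(\nu\oplus_\rho\nu')\boxtimes\gamma}=\sqrt{\nu\boxtimes\gamma}\ \boxplus\ \sqrt{\nu'\boxtimes\gamma}.$$
3. The $\oplus_\rho$-infinitely divisible laws are exactly the laws $\nu\boxtimes\rho$ where $\nu$ has $\boxplus$-roots of every order in $\mathcal P$.

Identity (1) is the case $s=1$ of the family $\mu_\lambda^{\boxtimes s}$. For nonsingular $\sigma$, Theorem A determines the supremum of the admissible exponents of $\rho_\sigma$ within a factor of two. I do not determine its exact value in general.

## 2. Preliminaries

A holomorphic function $M$ on $\mathbb C\setminus[0,\infty)$ equals $M_\nu$ for some $\nu\in\mathcal P\setminus\{\delta_0\}$ if and only if
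$$M(\mathbb H)\subset\mathbb H,\qquad M((-\infty,0))\subset(-1,0),\qquad M(0-)=0.\tag{5}$$
This is the Nevanlinna representation of the bounded complete Bernstein function $-M(-x)$ [SSV, Theorem 6.2], with any missing mass placed at $0$. In this case
$$\arg z\le\arg M(z)-\arg(1+M(z)),\qquad z\in\mathbb H,\tag{6}$$
because
$$\operatorname{Im}\Big[\frac{M(z)}z\,\overline{(1+M(z))}\Big]=\frac{\operatorname{Im}z}2\iint\frac{(t-t')^2\,\nu(dt)\nu(dt')}{|1-tz|^2|1-t'z|^2}\ge0 .$$
A law $\nu$ has compact support exactly when $M_\nu$, or equivalently $C_\nu$, extends analytically across $0$.

We use the following result [BV, Theorem 6.13]. If $v$ is holomorphic on $(\mathbb C\setminus\mathbb R)\cup(-1,0)$, with $v(\bar w)=\overline{v(w)}$ and $\operatorname{Im}v\le0$ on $\mathbb H$, then $e^v$ is the $S$-transform of a $\boxtimes$-infinitely divisible law in $\mathcal P$.

This gives the kernels $\rho_\sigma$. The kernel determines $\sigma$, since
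$$\operatorname{Im}\log Q_\sigma(x+i0)=\pi\,\sigma\{\lambda:1+\lambda x<0\}\quad\text{for a.e. }x.\tag{7}$$

**Lemma 1.** Fix a kernel.

(a) If $\nu_n\to\nu$ weakly in $\mathcal P$, then the $C_{\nu_n}$ are analytic on a common interval $(-\varepsilon,0)$ and converge uniformly there to $C_\nu$.

(b) Suppose the $C_{\nu_n}$ extend analytically to a common interval $(-\varepsilon,0)$ and converge uniformly there to $C$, with $C(0-)=0$. Then $\nu_n$ converges weakly to a law $\nu$ with $C_\nu=C$.

*Proof.* Choose $\eta>0$ so that, on $[-\eta,\eta]$, the function $T$ is analytic, $\frac12\le T\le2$, and $T(w)-|wT'(w)|\ge\frac12$.

(a) By tightness there is $r>0$ with $M_{\nu_n}(-r)\ge-\eta$ for all $n$. For $z<0$ we have $|zM_{\nu_n}'(z)|\le|M_{\nu_n}(z)|$. Hence $H_n(z)=zT(M_{\nu_n}(z))$ has derivative at least $\frac12$ on $[-r,0)$. The monotone functions $M_{\nu_n}$ converge uniformly on $[-r,0]$. It follows that $H_n^{-1}$ and $C_{\nu_n}=M_{\nu_n}\circ H_n^{-1}$ converge uniformly on $[-r/2,0]$ to the corresponding functions for $\nu$.

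(b) Shrink $\varepsilon$ so that $|C_{\nu_n}|\le\eta$ for large $n$. By (3) and analytic continuation,
$$M_{\nu_n}\big(u/T(C_{\nu_n}(u))\big)=C_{\nu_n}(u),\qquad-\varepsilon<u<0 .$$
Hence $|M_{\nu_n}(u/2)|\le|C_{\nu_n}(u)|$. Since $\nu_n([1/x,\infty))\le2|M_{\nu_n}(-x)|$, the sequence is tight. Passing to the limit in the display shows that every limit point has transform $C$. ∎

## 3. Necessity

**Lemma 2.** Let $F$ be holomorphic near $\mathbb H\cup(-1,0]$, with $F(w)=w+O(w^2)$. Suppose that $F<0$ on $(-1,0)$ and $F(\mathbb H)\cap[0,\infty)=\emptyset$. If the boundary function $h$ of $\arg F\in(0,2\pi)$ is nonincreasing, then $F=wQ_\sigma$ with $\|\sigma\|\le1$.

*Proof.* We have $0\le h\le2\pi$, with $h=\pi$ on $(-1,0)$ and $h=0$ just to the right of $0$. By monotonicity,
$$h(x)=\pi\mathbf 1_{x<0}+\pi\sigma\{\lambda:1+\lambda x<0\}\quad\text{a.e.}$$
for a measure $\sigma$ on $(0,1]$ of mass at most $1$. By (7), the bounded harmonic functions $\arg F$ and $\arg w+\operatorname{Im}\log Q_\sigma$ have the same boundary values. So $F/(wQ_\sigma)$ is constant, and letting $w\to0$ shows that the constant is $1$. ∎

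**Proposition 3.** Every semi-admissible kernel belongs to $\mathcal K$.

*Proof.* Fix $b\ge0$. For $\varepsilon>0$, the function $\varepsilon u/(1-bu)$ is the $R$-transform of a free Poisson law, or of $\delta_\varepsilon$ if $b=0$. Also $C_{\delta_1}=F^{-1}$. So there are laws $\kappa_\varepsilon\in\mathcal P_c$ with
$$C_{\kappa_\varepsilon}(u)=F^{-1}(u)+\frac{\varepsilon u}{1-bu},\qquad\kappa_0=\delta_1 .$$
Their moments are polynomials in $\varepsilon$. For a polynomial $P$, let $\ell(P)=\frac d{d\varepsilon}\big|_{0}\int P\,d\kappa_\varepsilon$.

Put $w=M_{\delta_1}(z)=z/(1-z)$. Then
$$zT(w)=F(w),\qquad F'(w)-zT'(w)=\frac{Q(w)}{1+w}.\tag{8}$$
Differentiating (3) at $\varepsilon=0$ and using (8) gives, near $0$,
$$\sum_{n\ge1}\ell(x^n)z^n=\frac z{(1-z)^2}\,\frac{F'(w)}{1-bF(w)}.$$

If $P\ge0$ on $[0,\infty)$, then $\ell((x-1)^2P)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\int(x-1)^2P\,d\kappa_\varepsilon\ge0$. By Stieltjes' theorem, $\ell((x-1)^2P)=\int P\,d\xi_b$ for a positive measure $\xi_b$ on $[0,\infty)$. Its moments grow at most exponentially, so it has compact support. Multiplying the last display by $(1-z)^2/z$ gives
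$$\frac{F'(w)}{1-bF(w)}=1+\int\frac z{1-xz}\,\xi_b(dx),\qquad z=\frac w{1+w}.\tag{9}$$
The right side is holomorphic for $w\in\Omega=(\mathbb C\setminus\mathbb R)\cup(-1,0)$, and has nonnegative imaginary part on $\mathbb H$.

Taking $b=0$ shows that $F$ extends to the simply connected domain $\Omega$, with $\operatorname{Im}F'\ge0$ on $\mathbb H$.

For $b>0$, the left side of (9) would have a pole at any zero of $1-bF$. Hence $F$ omits $(0,\infty)$ on $\Omega$. It also omits $0$, since it is an open map. Being real on $(-1,0)$, it is negative there.

Finally, multiply (9) by $b$ and let $b\to\infty$. This gives $\operatorname{Im}(F'/F)\le0$ on $\mathbb H$, so $\arg F$ is nonincreasing on horizontal lines. Lemma 2 now applies. ∎

## 4. Inequalities for arguments

Let $\tau$ be a positive measure on $[0,\infty)$ of mass at most $1$. For $w\in\mathbb H$ and $s\in[0,1]$ put
$$q(w)=\int\arg(w+c)\,\tau(dc),\qquad\phi=\arg+\,q,\qquad\phi_s=\arg+\,sq .$$
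We call $\phi$ an *angle function*. Each $\phi_s$ is also an angle function. Two properties will be used repeatedly.

**(G1)** $\arg w\le\phi_s(w)\le(1+s)\arg w$, and $\phi_s$ decreases strictly to $0$ along each horizontal line.

**(G2)** If $\operatorname{Im}w\ge\operatorname{Im}w'$ and $\arg w\ge\arg w'$, then $q(w)\ge q(w')$. This follows from $\cot\arg(w+c)=\cot\arg w+c/\operatorname{Im}w$.

For $\theta\in(0,2\pi)$ define
$$E_\theta(\phi)=\{w\in\mathbb H:\phi(w)\ge\theta\}\ \cup\ (-\infty,0)\ \cup\ \{\bar w:\ w\in\mathbb H,\ \phi(w)\ge2\pi-\theta\}.$$
Conjugation exchanges $E_\theta$ and $E_{2\pi-\theta}$. We say that $\phi$ **absorbs** an angle function $\psi$ if
$$\big(E_\theta(\phi)+E_\theta(\psi)\big)\cap\mathbb H\subset E_\theta(\phi)\qquad\text{for all }\theta\in(0,2\pi).$$
We call $\phi$ **regular** if $\phi=\operatorname{Im}\log f$ for a zero-free holomorphic function $f$ with $\operatorname{Im}f'>0$ on $\mathbb H$.

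**Lemma 4.** A regular angle function absorbs $\arg$.

*Proof.* The elements of $E_\theta(\arg)$ have the form $re^{i\theta}-r'$ with $r,r'\ge0$. By (G1), it suffices to show that $p\in E_\theta(\phi)$ and $p+re^{i\theta}\in\mathbb H$ imply $\phi(p+re^{i\theta})\ge\theta$.

At a point where $\phi=\theta$, the derivative of $\phi$ in the direction $e^{i\theta}$ is
$$\operatorname{Im}(e^{i\theta}f'/f)=\operatorname{Im}f'/|f|>0.$$
So a ray in this direction cannot leave $E_\theta(\phi)$ while it stays in $\mathbb H$. This settles the case $p\in\mathbb H$. By conjugation, such a ray also cannot leave $E_\theta(\phi)$ while it stays in the lower half-plane.

If $\operatorname{Im}p\le0$, then $\theta<\pi$. By (G1), all points of $E_\theta(\phi)\setminus\mathbb H$ then have negative real part. So the ray meets the real axis in $(-\infty,0]$, and after that $\phi\ge\arg\ge\theta$ along it. ∎

**Lemma 5.** The function $\phi_s$ absorbs itself in each of these cases:

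(a) $\tau=\delta_c$ and $0\le s\le1$;

(b) $\phi$ is regular and $0\le s\le\frac12$.

*Proof.* Consider two elements of $E_\theta(\phi_s)$ whose sum lies in $\mathbb H$. If both lie in $\mathbb H$, apply (G2) to the sum and the summand with smaller argument. If one is real, apply (G1). In the remaining case, move both summands to the right until their defining inequalities become equalities. This can only decrease $\phi_s$ at the sum. It therefore suffices to prove the following statement.

$(\ast)$ *If $p_1$, $p_2$ and $p=p_1+\bar p_2$ lie in $\mathbb H$, with $\phi_s(p_1)=\theta$ and $\phi_s(p_2)=2\pi-\theta$, then $\phi_s(p)\ge\theta$.*

Under these hypotheses, (G1) gives $\arg p_1+\arg p_2\ge\pi$. Hence $\operatorname{Im}(p/p_1)=\operatorname{Im}(\bar p_2/p_1)\ge0$, that is, $\arg p\ge\arg p_1$. Since $\phi_s=(1-s)\arg+s\phi$, the conclusion of $(\ast)$ holds whenever
$$\phi(p)\ge\phi(p_1).\tag{10}$$

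**(a)** First let $s=1$, and put $k=c/2$. Solving $\arg(w(w+c))=\theta$ shows that the point of height $t$ on the curve $\phi=\theta$ has real part $X(t)-k$. Here $X=0$ if $\theta=\pi$, and otherwise
$$X(t)=t\cot\theta+\operatorname{sgn}(\sin\theta)\,r(t),\qquad r(t)=\sqrt{k^2+t^2/\sin^2\theta}.$$
On the curve $\phi=2\pi-\theta$ the real part is $-X(t)-k$.

The function $r$ is convex and subadditive, with $r(0)=k$. Hence $-k\le r(t+t')-r(t)-r(t')\le0$. With $t=\operatorname{Im}p$ and $t'=\operatorname{Im}p_2$, we get
$$\operatorname{Re}p=X(t+t')-X(t')-2k\le X(t)-k .$$
So $\phi(p)\ge\theta$, and $\phi$ absorbs itself.

For $s<1$, the hypotheses of $(\ast)$ give $\phi(p_1)+\phi(p_2)\ge2\pi$. Thus $p_1,\bar p_2\in E_{\phi(p_1)}(\phi)$, and (10) follows from the case $s=1$.

**(b)** Suppose first that $q(p_2)\le q(p_1)$. Since $s\le\frac12$,
$$\arg p_2=2\pi-\arg p_1-s\big(q(p_1)+q(p_2)\big)\ge2\pi-\phi(p_1).$$
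So $\bar p_2\in E_{\phi(p_1)}(\arg)$, and Lemma 4 gives (10).

Now suppose that $q(p_2)>q(p_1)$. Since $\operatorname{Im}p_1>\operatorname{Im}p_2$, (G2) forces $\arg p_2>\arg p_1$. Hence $\theta<\pi<\phi_s(p_2)$, and (G1) gives $d:=\pi-\arg p_2<\pi/3$.

We show that the derivative of $\phi_s$ in the direction $\bar p_2/|p_2|=-e^{id}$ is positive at every $w\in\mathbb H$ with $\phi_s(w)=\theta$. Then $\phi_s$ cannot fall below $\theta$ on the segment from $p_1$ to $p$, which proves $(\ast)$.

For such a point $w$, put $\delta=\pi-\arg w$ and $a_c=\arg(w+c)$. From $\theta<\pi$ and $2\pi=\phi_s(w)+\phi_s(p_2)\le\frac32(2\pi-\delta-d)$ we obtain
$$s\int a_c\,\tau(dc)<\delta,\qquad\delta+d\le2\pi/3 .$$
The directional derivative equals $D/\operatorname{Im}w$, where
$$D=\sin\delta\,\sin(\delta+d)+s\int\sin a_c\,\sin(a_c-d)\,\tau(dc).$$

If $\delta\ge\pi/4$, the first term is at least $\frac12$. The integrand equals $\frac12(\cos d-\cos(2a_c-d))\ge-\frac14$. So $D>0$.

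If $\delta<\pi/4$, write
$$D=\cos d\,\Big(\sin^2\delta+s\int\sin^2a_c\,d\tau\Big)+\frac{\sin d}2\Big(\sin2\delta-s\int\sin2a_c\,d\tau\Big).$$
The function $g(a)=\sin(2\min(a,\pi/4))$ is concave and nondecreasing on $[0,\pi]$, vanishes at $0$, and dominates $\sin2a$. Jensen's inequality, with the missing mass placed at $a=0$, gives
$$s\int\sin2a_c\,d\tau\le g\Big(s\int a_c\,d\tau\Big)\le\sin2\delta .$$
Again $D>0$. ∎

## 5. Construction of the convolution

Let $\|\sigma\|\le1$. On $\mathbb E=\mathbb C\setminus(-\infty,-1]$ put
$$L_\sigma(w)=\log T(w)=\log(1+w)+\int\log(1+\lambda w)\,\sigma(d\lambda).$$
Define two angle functions:
$$\alpha_\sigma(w)=\arg w+\int\arg(w+\lambda^{-1}-1)\,d\sigma,\qquad\beta_\sigma(w)=\arg w+\int\arg(w+\lambda^{-1})\,d\sigma .$$
On $\mathbb H$ we have $\beta_\sigma=\operatorname{Im}\log F$ and $\beta_\sigma\le\alpha_\sigma$. Moreover,
$$\operatorname{Im}L_\sigma(w)=\alpha_\sigma(1+w),\qquad\beta_\sigma(w)-\alpha_\sigma(1+w)=\arg w-\arg(1+w).\tag{11}$$

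**Proposition 6.** Let $\|\sigma_1\|,\|\sigma_2\|\le1$, and write $\rho_j,L_j,\alpha_j,\beta_j$ for the objects attached to $\sigma_j$. Suppose that $\alpha_1$ absorbs $\alpha_2$ and $\beta_1$ absorbs $\beta_2$. Then for all $\nu_1,\nu_2\in\mathcal P$ there is $\kappa\in\mathcal P$ with
$$C^{\rho_1}_\kappa=C^{\rho_1}_{\nu_1}+C^{\rho_2}_{\nu_2}.$$

Building a convolution from subordination functions is an idea from [BB, CG]; see [BBG] for subordination in the rectangular case. We solve the subordination equations by a degree argument. Absorption is what keeps the solutions away from the boundary.

*Proof.* **Step 0: regularization.** By Lemma 1, it suffices to treat a weakly dense set of laws. For $\nu\ne\delta_0$ and $0<r<1$, the function $rM_\nu(-(-z)^r)$ satisfies (5). The corresponding law tends to $\nu$ as $r\to1$. We assume that $\nu_1$ and $\nu_2$ are of this form.

Let $\Sigma=\{0<\operatorname{Im}\zeta<2\pi\}$ and $m_j(\zeta)=M_{\nu_j}(e^\zeta)$. Then $m_j$ extends holomorphically to a wider strip. There it tends uniformly to $0$ as $\operatorname{Re}\zeta\to-\infty$, and to a point of $(-1,0)$ as $\operatorname{Re}\zeta\to+\infty$. On $\overline\Sigma$ we therefore have:

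* $m_j$ takes values in a compact subset of $\mathbb E$, so $m_j$ and $L_j(m_j)$ are bounded;
* $m_j\to0$ and $m_j'\to0$ uniformly as $\operatorname{Re}\zeta\to-\infty$;
* $m_j$ lies in $\mathbb H$, in $(-1,0)$, or in the lower half-plane, according as $\operatorname{Im}\zeta$ is less than, equal to, or greater than $\pi$.

The reflection $\zeta\mapsto\bar\zeta+2\pi i$ conjugates $m_j$.

For $\zeta_j\in\overline\Sigma$, write $m_j=m_j(\zeta_j)$ and $\theta=\operatorname{Im}(\zeta_j+L_j(m_j))$. If $\operatorname{Im}\zeta_j<\pi$, then (6) and (11) give
$$\alpha_j(1+m_j)\le\theta\le\beta_j(m_j),$$
with equality on the left when $\operatorname{Im}\zeta_j=0$. If $\operatorname{Im}\zeta_j=\pi$, then $\theta=\pi$. Using the reflection, we conclude that always $\theta\in(0,2\pi)$ and
$$m_j\in E_\theta(\beta_j)\subset E_\theta(\alpha_j),\qquad\quad 1+m_j\in E_\theta(\alpha_j)\ \text{ if }\zeta_j\in\partial\Sigma .\tag{12}$$

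We need one more fact.

**(N)** *If $m_1\in E_\theta(\beta_1)$ and $m_2\in E_\theta(\beta_2)$ are nonreal and $m_1+m_2$ is real, then $m_1+m_2\le-1$.*

To see this, write the two points as $p$ and $\overline{p'}$, with $p,p'\in\mathbb H$ of equal height. The angle function $\psi(w)=\arg w+\arg(1+w)$ dominates both $\beta_j$. Hence
$$\psi(p)+\psi(p')\ge2\pi=\psi(p)+\psi(-1-\bar p).$$
By (G1), $\operatorname{Re}p'\le-1-\operatorname{Re}p$, which proves (N).

Now write $m=m_1(\zeta_1)+m_2(\zeta_2)$ and let $U=\{(\zeta_1,\zeta_2)\in\Sigma^2:m\in\mathbb E\}$. For $\zeta\in\Sigma$, consider in $U$ the system
$$\zeta_1+L_1(m_1)=\zeta_2+L_2(m_2)=\zeta+L_1(m).\tag{13}$$
It reads $\Phi(\zeta_1,\zeta_2)=(\zeta,\zeta)$, where $\Phi_j=\zeta_j+L_j(m_j)-L_1(m)$ is holomorphic on $U$. For a solution, let $\theta$ be the common imaginary part in (13). Since $m$ is bounded, $\operatorname{Re}L_1(m)$ is bounded above. So every solution satisfies
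$$\operatorname{Re}\zeta_j\le\operatorname{Re}\zeta+\text{const}.\tag{14}$$

**Step 1: for $\zeta$ in a compact subset of $\Sigma$, the solutions stay in a compact subset of $U$.** Take solutions $(\zeta_1^n,\zeta_2^n)$ for $\zeta^n\to\zeta\in\Sigma$. We pass to subsequences freely.

If $\operatorname{Re}L_1(m^n)\to-\infty$, then (13) gives $\operatorname{Re}\zeta_j^n\to-\infty$. Then $m^n\to0$ and $L_1(m^n)\to0$, a contradiction. So $L_1(m^n)$ is bounded, and we may assume that
$$\zeta_j^n\to\zeta_j\in\overline\Sigma,\qquad m^n\to m\ne-1,\qquad\theta^n\to\theta .$$
Property (12) holds at the limit, with the same $\theta$ for $j=1,2$. We must show that $(\zeta_1,\zeta_2)\in U$.

If $m\in(-1,\infty)$, then both $m_j$ are real by (N). So $\operatorname{Im}\zeta_j=\pi$, and the limit lies in $U$.

Otherwise $m$ is nonreal or $m<-1$. In both cases $m^n$ is nonreal for large $n$, since $m^n\in\mathbb E$. By reflection we may assume $m^n\in\mathbb H$. Then (11) and (13) give
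$$\lim\alpha_1(1+m^n)=\theta-\operatorname{Im}\zeta<\theta.\tag{15}$$

Since $\beta_1$ absorbs $\beta_2$, we have $\beta_1(m^n)\ge\theta^n$. If $m<-1$, then $\beta_1(m^n)-\alpha_1(1+m^n)\to0$ by (11), which contradicts (15). Hence $m\in\mathbb H$ and $\alpha_1(1+m)<\theta$.

If $\zeta_1$ or $\zeta_2$ were on $\partial\Sigma$, then (12) would give $1+m\in E_\theta(\alpha_1)+E_\theta(\alpha_2)$. Since $\alpha_1$ absorbs $\alpha_2$, this would imply $\alpha_1(1+m)\ge\theta$. So the limit lies in $U$.

**Step 2: there is exactly one solution.** For each $\zeta$, the solutions form a compact analytic subset of $U\subset\mathbb C^2$, hence a finite set. By Step 1 and homotopy invariance of the degree, their number, counted with multiplicity, does not depend on $\zeta\in\Sigma$. Because $\Phi$ is holomorphic, each multiplicity is positive, and it equals $1$ exactly when the Jacobian is invertible.

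For large $A$, the convex set $V=\Sigma^2\cap\{\operatorname{Re}\zeta_1,\operatorname{Re}\zeta_2<-A\}$ lies in $U$. We may also assume that, on $V$ and in the maximum norm, $\Phi-\mathrm{id}$ is bounded by $1$ and is $\frac12$-Lipschitz.

Take $\zeta$ with $\operatorname{Im}\zeta=\pi/2$ and $\operatorname{Re}\zeta$ very negative. By (14), all solutions lie in $V$, where $\Phi$ is injective with invertible Jacobian. The contraction principle gives a solution within distance $1$ of $(\zeta,\zeta)$. At this solution $m_1,m_2\in\mathbb H$.

The number of solutions is therefore $1$ for every $\zeta\in\Sigma$. By the inverse function theorem, the solution depends holomorphically on $\zeta$.

**Step 3: the solution defines a law.** Define $M$ on $\mathbb C\setminus[0,\infty)$ by $M(e^\zeta)=m$. By uniqueness and reflection, $m$ is real when $\operatorname{Im}\zeta=\pi$.

Conversely, suppose that $m$ is real. Then $m>-1$, so both $m_j$ are real by (N). Hence $m<0$ and $\operatorname{Im}\zeta_1=\operatorname{Im}\zeta_2=\operatorname{Im}\zeta=\pi$.

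So $M$ maps $(-\infty,0)$ into $(-1,0)$, and $\operatorname{Im}M$ has no zero in $\mathbb H$. Its sign there is positive by Step 2. Also $M(0-)=0$ by (14). By (5), $M=M_\kappa$ for some $\kappa\in\mathcal P$.

As $z=e^\zeta\to0-$, the points $\omega_j=e^{\zeta_j}$ tend to $0-$. Let $u$ be the exponential of the common value in (13). By (3),
$$C_\kappa^{\rho_1}(u)=M_\kappa(z)=M_{\nu_1}(\omega_1)+M_{\nu_2}(\omega_2)=C^{\rho_1}_{\nu_1}(u)+C^{\rho_2}_{\nu_2}(u).\qquad∎$$

## 6. Proofs of the theorems

### Theorem A, parts 1 and 2

Necessity is Proposition 3. For the converse, let $\rho_\sigma\in\mathcal K$. We may assume $\sigma\ne0$, since $\oplus_{\delta_1}=\boxplus$. Then $F''(0)=2\int\lambda\,d\sigma>0$, so $F'$ is nonconstant and $\operatorname{Im}F'>0$ on $\mathbb H$. Thus $\beta_\sigma$ is regular.

We check that $\alpha_\sigma$ is regular too. For $w\in\mathbb H$, put
$$g=\frac{Q'}{Q}=\int\frac{\sigma(d\lambda)}{w+\lambda^{-1}},\qquad y=w+\frac1g\in\mathbb H .$$
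Then $F'=Qgy$ and $T'=Qg(y+1)$.

We have $\arg Q\in(0,\pi)$. Both $gy=1+wg$ and $g(y+1)=1+(1+w)g$ have nonnegative imaginary part, because $\lambda\le1$. Their arguments $\arg g+\arg y$ and $\arg g+\arg(y+1)$ lie in $(-\pi,\pi)$, hence in $[0,\pi)$, and the second is smaller. Therefore
$$0<\arg T'<\arg F'=\arg Q+\arg(1+wg)<\pi,\tag{16}$$
where the last inequality uses $\operatorname{Im}F'>0$. So $\alpha_\sigma$ is regular, with $f(w)=T(w-1)$.

Lemma 4 and Proposition 6 with $(\sigma_1,\sigma_2)=(\sigma,0)$ now give semi-admissibility, since $C_\nu^{\delta_1}=R_\nu=C^\rho_{\nu\boxtimes\rho}$. Lemma 5(b) and Proposition 6 with $\sigma_1=\sigma_2=s\sigma$ give part 2. Part 3 is proved in §7. ∎

### Theorem B

For $\sigma=s\delta_\lambda$ with $s\le1$, both $\alpha_\sigma$ and $\beta_\sigma$ absorb themselves by Lemma 5(a). So $\mu_\lambda^{\boxtimes s}$ is admissible by Proposition 6.

Conversely, let $\sigma\neq0$ be singular and let $\rho_\sigma$ be admissible. By Proposition 3, $\|\sigma\|\le1$ and (16) holds. Let $\lambda_0$ be the largest point of the support of $\sigma$.

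The function $N=1+wg$ maps $\mathbb H$ into $\mathbb H$. Its Nevanlinna measure is the image of $\lambda^{-1}\sigma(d\lambda)$ under $\lambda\mapsto-1/\lambda$, which is singular. So the boundary values of $N$ are real and nonzero almost everywhere, and $\arg N\in\{0,\pi\}$ almost everywhere.

On $(-\infty,-1/\lambda_0)$ we have $\arg Q>0$ a.e. by (7). So (16) forces $\arg N=0$ a.e. there. The bounded harmonic function $\arg N$ thus extends continuously by $0$ to this half-line. By reflection, $N$ extends analytically across it with real values. The Nevanlinna measure therefore vanishes there, so $\sigma$ is concentrated at $\lambda_0$.

Finally, let $\rho$ be admissible with rational $S$-transform. By Proposition 3, $\rho=\rho_\sigma$ with $\|\sigma\|\le1$. Since $Q_\sigma$ is real on $\mathbb R$, the function (7) takes only the values $0$ and $\pi$. Hence $\sigma=0$ or $\sigma=\delta_\lambda$. ∎

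### Theorem C

**1.** Lemma 1 extends existence from $\mathcal P_c$ to $\mathcal P$ and gives weak continuity. Commutativity and associativity hold because $C_\nu$ determines $\nu$. Identity (2) follows from (4).

The $n$-fold convolution of $\delta_{1/n}$ has transform $nF^{-1}(u/n)$, which tends to $u=C_\rho(u)$. These laws converge to $\rho$ by Lemma 1, so the operation determines $\rho$.

**2.** By Proposition 3, $\rho=\rho_\sigma$ with $\|\sigma\|\le1$. Hence $\log Q(w)-\log(1+w)$ has nonpositive imaginary part on $\mathbb H$. By the result of [BV] quoted in §2, $Q(w)/(1+w)=S_\gamma(w)$ for some law $\gamma$.

Then $\rho\boxtimes\gamma=\mu_1$, and the formula for $C_\nu^{-1}$ gives $C^{\mu_1}_{\nu\boxtimes\gamma}=C^\rho_\nu$. The claim follows because $\boxplus_1=\boxplus$ on symmetric laws [BG1].

**3.** Laws of the stated form are infinitely divisible by (2). Conversely, let $\kappa\neq\delta_0$ have an $n$-th $\oplus_\rho$-root $\kappa_n$ for every $n$. Put $\nu_n=\kappa_n^{\boxplus n}$, and let $\rho^{(n)}$ be the dilation of $\rho^{\boxplus n}$ by $1/n$. Then
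$$S_{\nu_n}(w)=\tfrac1nS_{\kappa_n}(w/n),\qquad S_{\rho^{(n)}}(w)=S_\rho(w/n).$$
The relation $C_\kappa^{-1}(w)=C_{\kappa_n}^{-1}(w/n)$ thus says that $\nu_n\boxtimes\rho=\kappa\boxtimes\rho^{(n)}$.

Since $\rho^{(n)}\to\delta_1$, weak continuity of $\boxtimes$ [BV] gives $\nu_n\boxtimes\rho\to\kappa$. By (4) and Lemma 1(a), $R_{\nu_n}\to C_\kappa$. Lemma 1(b), for the kernel $\delta_1$, gives a law $\nu$ with $R_\nu=C_\kappa$. That is, $\kappa=\nu\boxtimes\rho$.

Each $\kappa_n$ is itself infinitely divisible, because $C_{\kappa_n}=kC_{\kappa_{nk}}$. The same argument shows that $C_{\kappa_n}=R_\nu/n$ is the $R$-transform of a law in $\mathcal P$. ∎

## 7. Examples

### Explicit families in $\mathcal K$

**Proposition 7.** Let $n\ge2$ and $1\ge\lambda_1>\dots>\lambda_n>0$, and let $e_j>0$ satisfy $\sum e_j\le1$. Put
$$F(w)=\int_0^w\prod_{j=1}^n(1+\lambda_jv)^{e_j}\,dv .$$
Then $w/F(w)$ is the $S$-transform of a kernel in $\mathcal K$. Consequently $(w/F(w))^s$ is the $S$-transform of an admissible kernel for $0\le s\le\frac12$.

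*Proof.* We have $\operatorname{Im}F'>0$ on the convex set $\mathbb H$, so $F$ is univalent there. It is a Schwarz–Christoffel map.

As $x$ decreases from $+\infty$, the point $F(x)$ first moves left along the real axis to $F(-1/\lambda_1)<0$. It then turns counterclockwise through the successive angles $\pi e_1,\dots,\pi e_n$, whose sum is at most $\pi$, and goes to infinity. So $F(\mathbb H)$ is the complement of a closed unbounded convex polygon whose top side contains $[0,\infty)$.

Seen from the point $0$ on the boundary of this convex set, $\arg F(x)$ is nonincreasing in $x$. Lemma 2 gives $F=wQ_\sigma$ with $\|\sigma\|\le1$. The last assertion is Theorem A(2). ∎

### Proof of Theorem A, part 3

Take $F'(w)=(1+w)^{1/2}(1+w/2)^{1/2}$ in Proposition 7, and let $\rho\in\mathcal K$ be the resulting kernel. On $(-\infty,-2)$, approached from above, $F'$ is real and negative, and $\operatorname{Im}F$ equals a constant $-h<0$. We show that $\delta_1\oplus_\rho\delta_\varepsilon$ does not exist for small $\varepsilon>0$.

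Put $z=w/(1+w)$. By (3), the moment series $m$ of this convolution is determined near $0$ by
$$F(m-c)=zT(m),\qquad c=F^{-1}(\varepsilon zT(m)).\tag{17}$$
Here $F^{-1}(u)=u-\frac38u^2+\cdots$ is the local inverse at $0$.

At $\varepsilon=0$, equation (17) is solved by $m=w$. By (8), the $m$-derivative of $F(m)-zT(m)$ there is $Q(w)/(1+w)\ne0$.

Fix $w_0<-2$ and a simple arc from $0$ to $w_0$ with interior in $\mathbb H$. The function $F$ continues analytically to a neighbourhood of this arc. For small $\varepsilon$, the implicit function theorem continues $m$ along the arc, with
$$m=w+\varepsilon a_1+\varepsilon^2a_2+O(\varepsilon^3).$$

Rewrite (17) as $Q(m)(m-w)/(1+w)=F(m)-F(m-c)$ and compare coefficients. With all functions evaluated at $w$, this gives
$$\frac{Qa_1}{1+w}=FF',\qquad\frac{Qa_2+Q'a_1^2}{1+w}=\Big(zT'a_1-\tfrac38F^2\Big)F'+FF''a_1-\tfrac12F^2F'' .$$
Using (8), we find
$$a_1=w(1+w)F',\qquad a_2=w(1+w)\Big[wF'^2+w(1+w)F'F''-F\big(\tfrac38F'+\tfrac12F''\big)\Big].$$

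At $w_0$ the coefficient $a_1$ is real, and
$$\operatorname{Im}a_2=h\,w_0(1+w_0)\big(\tfrac38F'(w_0)+\tfrac12F''(w_0)\big).$$
As $w_0\to-\infty$, we have $F'(w_0)\to-\infty$ while $F''(w_0)$ stays bounded. Choose $w_0$ with $\operatorname{Im}a_2<0$. For small $\varepsilon>0$ we then have $\operatorname{Im}m<0$ at $w_0$, and hence at nearby points of the arc in $\mathbb H$. By (5), $m$ is not the transform of a law. ∎

### $k$-symmetric laws

Suppose that the moments of $x$ vanish outside the multiples of $k$, and that $x^k$ has law $\nu\in\mathcal P_c$. The free moment–cumulant relation gives $R_x(z)=C_\nu^\rho(z^k)$ with $T(w)=(1+w)^k$, that is, with $\rho=\mu_1^{\boxtimes(k-1)}$.

By Theorem B, free additive convolution fails to preserve the $k$-symmetric probability laws of [A] for every $k\ge3$; compare the observation in [B]. More generally, for real $p\ge1$, the relation $M=C(z(1+M)^p)$ defines a convolution on $\mathcal P$ exactly when $p\le2$.
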